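\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\asinh}{\operatorname{arsinh}}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\pc}{p_{\rm cut}}
\title[A short proof of an excess-charge bound]{A short proof of the
excess-charge bound in the Engel--Dreizler model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Benguria and Siedentop recently showed that a minimizer of the
exchange-free Engel--Dreizler functional with $K$ nuclei and nonpositive
total energy has excess charge less than $5.913\,\lambda^{3/2}K$,
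provided $\alpha\lambda\le1/1233$ and $\alpha^3Z_k^2\le1/137$. We give a
short, self-contained proof under the same hypotheses, with the slightly
smaller constant $17/3$. A crude pointwise bound on the density allows a
linear comparison, on all of space, with the screened potential augmented
by a fixed charge at each nucleus. The excess charge is then read off at
infinity. The argument needs neither the subharmonic function of Benguria
and Lieb nor a Sommerfeld supersolution, and its numerical inequalities
can be checked by hand.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A molecule with $N$ electrons and $K$ nuclei of total charge
$Z_{\rm tot}$ has excess charge $Q=N-Z_{\rm tot}$. According to the
ionization conjecture, $Q$ stays bounded however large the nuclear
charges are. In Thomas--Fermi--Weizs\"acker theory the bound $Q\le CK$ is
due to Benguria and Lieb \cite{BL}, and Solovej \cite{Sol90} lowered their
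constant. Charge-independent bounds are also known for Hartree--Fock atoms
\cite{Sol03} and for Thomas--Fermi--Dirac--Weizs\"acker atoms \cite{FNV}.
Recent preprints treat molecules in the latter theory \cite{CW,Wu} and the
many-electron Schr\"odinger operator \cite{OAI}.

Engel and Dreizler \cite{ED} derived a relativistic counterpart of the
Thomas--Fermi--Weizs\"acker functional. The first bounds on its excess
charge, by Chen and Siedentop \cite{CS} and by Chen, Frank, and Siedentop
\cite{CFS}, grow linearly with the nuclear charge. Benguria and Siedentop
\cite{BS26} then proved $Q<5.913\,\lambda^{3/2}K$ for the functional
without exchange, in an explicit range of the coupling $\alpha$, the
gradient coefficient $\lambda$, and the individual charges. Their proof,
the only one known to us, follows the scheme of \cite{BL,Sol90}. It builds
a subharmonic function from the density and the potential and bounds it on
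the boundary of an exterior region. This takes a refined Sommerfeld
supersolution, a nearly sharp density barrier, a piecewise nonlinear
comparison, and two appendices of exact arithmetic.

We prove their theorem without the subharmonic function and the exterior
region. The idea is easiest to see in the nonrelativistic equations, which
in suitable units read $\Delta\psi=(\psi^{4/3}-\varphi)\psi$ and
$\Delta\varphi=\psi^2$ off the nuclear positions $R_k$. They imply
\[
 \Delta(\psi-\varphi)=\psi\,\bigl[(\psi-\varphi)-(2\psi-\psi^{4/3})\bigr].
\]
The defect $2\psi-\psi^{4/3}$ is bounded above, and a universal density
bound shows that it decays faster than the harmonic function
$H=\sum_k|x-R_k|^{-1}$. It is therefore at most $qH$ for a universal $q$.
The maximum principle gives $\psi-\varphi\le qH$ everywhere, and the
behaviour at infinity gives $Q\le CK$. This route loses so little that
crude pointwise estimates already yield a smaller constant than that of
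\cite{BS26}.

The closest precedent is the treatment of the critical exponent $3/2$ in
\cite{BS25}. There a multiple of $\psi$ is compared with $\varphi+aV$,
where $V$ is the nuclear potential, and the resulting bound is
proportional to $Z_{\rm tot}$. Our observation is that a universal density
bound allows $V$ to be replaced by $H$. To obtain that bound we test a
form inequality on a ball, as in \cite{BL} and \cite[Lemma~4.2]{BS26}, but
conclude directly by Young's inequality, in the manner of the
test-function method for semilinear equations \cite{BP}. Passing from the
potential to the density by a maximum principle is an idea of Solovej
\cite{Sol90}.

From \cite{BS26} we keep the scaling, the use of polynomials in $H$ as
majorants, and the plan for very high densities: electrons above an
exponentially large momentum cutoff enter through their Newton potential,
and a quartic energy bound shows that there are few of them. We prove that
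bound more briefly, using a variant of the electrostatic inequality of
Lieb and Yau \cite{LY} and an integration by parts modelled on Benguria,
Loss, and Siedentop \cite{BLS}. The reduction to equal charges goes back to
Daubechies and Lieb \cite{DL}. No result of these papers is assumed in the
proof of the theorem. We use only textbook facts \cite{GT,LL}: the
inequalities of Sobolev, Hardy, Young, and Harnack, Newton's theorem, the
multiplier rule, interior elliptic regularity, and the maximum principle.

Section~\ref{sec:model} contains the statement and
Section~\ref{sec:var} the Euler equation. The pointwise bounds, the
quartic bound, and the linear comparison occupy
Sections~\ref{sec:pointwise}, \ref{sec:coer}, and~\ref{sec:linear}.
They are combined in Section~\ref{sec:charge}.

\section{The functional and the main result}\label{sec:model}

We adopt the setting of \cite{BS26}, in units with
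$\hbar=m_{\rm e}=c=1$. For $p\ge0$ let
\begin{align*}
 f(p)^2&=\frac p{\sqrt{1+p^2}}+\frac{2p^2}{1+p^2}\asinh p,
 &F(p)&=\int_0^pf(s)\dd s,\\
 T(p)&=\sqrt{1+p^2}-1,
 &\tau(p)&=8\int_0^ps^2T(s)\dd s.
\end{align*}
To a Fermi momentum $p:\R^3\to[0,\infty)$ we associate $P=F(p)$, the
density $\rho=p^3/(3\pi^2)$, and the electron number $N=\int\rho$. For
nuclei of charges $Z_k$ at positions $R_k$, put $r_k(x)=|x-R_k|$,
$Z_{\rm tot}=\sum_kZ_k$, and
\[
 V=\sum_{k=1}^K\frac{Z_k}{r_k},\qquad
 U=\sum_{k<l}\frac{Z_kZ_l}{|R_k-R_l|},\qquad
 \D[\rho]=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\dd x\dd y.
\]
Given $\alpha,\lambda>0$, the energy including nuclear repulsion is
\begin{equation}\label{eq:energy}
 \E[p]=\frac{3\lambda}{8\pi^2}\int|\nabla P|^2+\frac1{8\pi^2}\int\tau(p)
 +\alpha\Bigl(\D[\rho]-\int V\rho+U\Bigr).
\end{equation}
We call $p\ge0$ \emph{admissible} if $p\in L^3\cap L^4$, $P$ belongs to
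the homogeneous Sobolev space $D^{1,2}(\R^3)$, and $\D[\rho]<\infty$. An
\emph{electronic minimizer} minimizes $\E$, with the nuclei fixed, over
all admissible $p$, over those with $N\le M$, or over those with $N=M$,
where $M<\infty$ is given.

\begin{theorem}[Excess charge]\label{thm:main}
Consider $K\ge1$ nuclei of positive charges at distinct positions, and
assume
\begin{equation}\label{eq:domain}
 \alpha\lambda\le\frac1{1233},\qquad
 \alpha^3Z_k^2\le\frac1{137}\quad(1\le k\le K).
\end{equation}
Then every electronic minimizer with $\E[p]\le0$ satisfies
\begin{equation}\label{eq:main}
 \boxed{\displaystyle Q=N-Z_{\rm tot}<\frac{17}3\,\lambda^{3/2}K.}
\end{equation}
\end{theorem}

Since $17/3<5913/1000$, this contains \cite[Theorem~2.1]{BS26}.

\begin{corollary}[The standard gradient coefficient]
If $\lambda=1/9$, $\alpha\le1/137$, and $\alpha Z_k\le1$ for all $k$,
then every electronic minimizer with $\E[p]\le0$ has $Q<0.21\,K$.
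\end{corollary}
\begin{proof}
These parameters satisfy \eqref{eq:domain}, and $17/81<0.21$.
\end{proof}

As shown in \cite[Corollaries~2.3 and~8.2]{BS26}, the condition
$\E[p]\le0$ is automatic for atoms and at local minima of the
Born--Oppenheimer energy. We do not use this below.

\section{Scaling and variational framework}\label{sec:var}

\subsection{Reduction to unit gradient coefficient}

With $s=\sqrt\lambda$, replace $p(x)$, $R_k$, $Z_k$, $\alpha$, $\lambda$
by $p(sx)$, $R_k/s$, $Z_k/s^3$, $\alpha\lambda$, $1$. A change of
variables shows that $N$, $Q$, and every term of \eqref{eq:energy} are
divided by $s^3$, while $\alpha\lambda$ and $\alpha^3Z_k^2$ are unchanged.
Minimizers go to minimizers, with $M$ replaced by $M/s^3$. We may
therefore assume for the rest of the paper that
\begin{equation}\label{eq:normal}
 \lambda=1,\qquad \alpha\le\frac1{1233},\qquad
 Z_k\le z:=(137\alpha^3)^{-1/2}.
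\end{equation}

\subsection{Scalar bounds and the Euler equation}

We often omit the argument $p$ of $f$, $F$, and $T$. The function $T$ is
convex, and
\[
 p-1\le T\le p,\qquad \frac{p^2}{2+p}\le T\le\frac{p^2}2,\qquad
 p^2=T(2+T).
\]

\begin{lemma}\label{lem:scalar}
For $p>0$,
\begin{gather}
 \asinh p\le f^2\le\min\{p+2p^3,\;1+2\asinh p\},\label{eq:f1}\\
 0<pf'\le f,\qquad (f^2)'\le\frac{21}{10},\qquad
 f^2\le\frac{21}{10}\,p.\label{eq:f2}
\end{gather}
\end{lemma}
\begin{proof}
Since $\asinh p\le p$, the first summand of $f^2$ lies between
$(1+p^2)^{-1}\asinh p$ and $\min\{p,1\}$, and \eqref{eq:f1} follows. Next,
\[
 (f^2)'=\frac{1+2p^2}{(1+p^2)^{3/2}}+\frac{4p\asinh p}{(1+p^2)^2}>0.
\]
After multiplication by $p$, each summand is at most twice the
corresponding summand of $f^2$. Hence $pf'\le f$. With
$w=(1+p^2)^{-1/2}$ the first summand equals
$2w-w^3\le\sqrt{32/27}<11/10$, and the second is at most
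$4p^2/(1+p^2)^2\le1$. Integration gives the last bound.
\end{proof}

Let $\Omega=\R^3\setminus\{R_1,\dots,R_K\}$,
$\varphi=V-\rho*|\cdot|^{-1}$, and $j=p^2/f$, with $j=0$ where $p=0$.

\begin{lemma}\label{lem:euler}
Let $p\ne0$ be an electronic minimizer. Then $p$ and $\rho*|\cdot|^{-1}$
are continuous on $\R^3$ and vanish at infinity. On $\Omega$, the
functions $p$ and $\varphi$ are smooth, $p>0$, and for some $\eta\in\R$
\begin{equation}\label{eq:euler}
 \frac34\Delta P=j\,(T-t),\qquad \Delta t=\frac{4\alpha}{3\pi}p^3,
 \qquad\text{where } t=\alpha\varphi-\eta.
\end{equation}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:scalar} gives $c\min\{\sqrt p,1\}\le f\le\frac32\sqrt p$,
and so
\[
 P^2\le p^3\le C(P^2+P^3),\qquad j\le C(P+P^2),\qquad jT\le C(P+P^3).
\]
As $H^1\subset L^2\cap L^6$, admissibility means $0\le P\in H^1$, and it
implies $\rho\in L^1\cap L^2$. Because $|\cdot|^{-1}\in L^2+L^4$,
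convolution with it maps $L^1\cap L^2$ boundedly into the continuous
functions vanishing at infinity.

Regard $\rho$ and $\tau$ as even functions of $P\in\R$. Their derivatives
for $P\ge0$ are $j/\pi^2$ and $8jT$. By the growth bounds they define
$C^1$ maps from $H^1$ to $L^1\cap L^2$ and to $L^1$, respectively. Thus
$N$ and $\E$ are $C^1$ on $H^1$, and both are invariant under
$P\mapsto|P|$. A minimizer of any of the three kinds minimizes $\E$ at its
own value of $N$. The multiplier rule therefore gives the first equation
in \eqref{eq:euler}, weakly on $\R^3$. The second is Poisson's equation.

By Hardy's inequality $PV\in L^2$, so $jV\in L^2+L^{3/2}$. The other terms
of $j(T-t)$ are in $L^2$. The kernel of $(1-\Delta)^{-1}$ lies in $L^r$
for $1\le r<3$, so Young's inequality gives $P\in L^q$ for
$2\le q<\infty$. Since $V\in L^{5/2}+L^\infty$, it follows that
$jV\in L^2$ and $P\in H^2$. In particular $P$ is H\"older continuous and
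vanishes at infinity. Locally on the connected set $\Omega$ we now have
$|\Delta P|\le CP$, so $P>0$ there by Harnack's inequality. Elliptic
regularity for \eqref{eq:euler} gives smoothness.
\end{proof}

\section{Universal pointwise estimates}\label{sec:pointwise}

In this section $p\ne0$ is an electronic minimizer. On $\Omega$ the
function $H=\sum_k1/r_k$ satisfies
\begin{equation}\label{eq:H}
 \Delta H=0,\qquad |\nabla H|\le H^2,\qquad 1/H\le\min_kr_k.
\end{equation}

\subsection{The potential}

\begin{proposition}\label{prop:potential}
On $\Omega$ one has $t\le\frac{45}2H^2+3240\,\alpha^{-2}H^4$. In
particular, $\eta\ge0$.
\end{proposition}
\begin{proof}
Let $g$ be Lipschitz with compact support in $\Omega$. Multiply the first
equation in \eqref{eq:euler} by $g^2/j$ and integrate by parts. By
\eqref{eq:f2},
\begin{equation}\label{eq:form}
 \int(t-T)g^2=\frac34\int\frac{f^2}p
 \left[2\nabla g\cdot\frac{g\nabla p}p
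 -\Bigl(2-\frac{pf'}f\Bigr)\Bigl|\frac{g\nabla p}p\Bigr|^2\right]
 \le\frac{63}{40}\int|\nabla g|^2.
\end{equation}
Fix $x\in\Omega$ and $0<\ell<1/H(x)$. With $r=|y-x|/\ell$, choose $g\ge0$
and $\Gamma$ by
\[
 g(y)^2=\frac{105}{4\pi\ell^3}(1-r)_+^4,\qquad
 \Gamma(y)=\frac{(1-r)_+^6\,(1+\frac52r)}{4\pi\ell r}.
\]
The numerator of $\Gamma$ is $\frac72(1-r)_+^6-\frac52(1-r)_+^7$. It
equals $1$ at $r=0$ and has second derivative $105\,r(1-r)_+^4$. Hence
$\Delta\Gamma=g^2-\delta_x$. Moreover, since $1+\frac52r\ge\frac72r$ for
$r\le1$,
\[
 \int|\nabla g|^2=\frac{14}{\ell^2},\qquad
 \int_{\{r<1\}}\frac{g^6}{\Gamma^2}
 =\frac{105^3}{\ell^4}\int_0^1\frac{r^4\dd r}{(1+\frac52r)^2}
 \le\frac{31500}{\ell^4}.
\]
Now use \eqref{eq:form}, $T\le p^2/2$, and the inequality
$ap^2-bp^3\le4a^3/(27b^2)$ for $a,b>0$:
\begin{align*}
 t(x)=\int tg^2-\int\Gamma\Delta t
 &\le\frac{63}{40}\int|\nabla g|^2
   +\int\Bigl(\frac12g^2p^2-\frac{4\alpha}{3\pi}\Gamma p^3\Bigr)\\
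 &\le\frac{63}{40}\cdot\frac{14}{\ell^2}
   +\frac{\pi^2}{96\alpha^2}\cdot\frac{31500}{\ell^4}
 \le\frac{45}{2\ell^2}+\frac{3240}{\alpha^2\ell^4}.
\end{align*}
The last step uses $\pi^2<9.87$. Letting $\ell\uparrow1/H(x)$ proves the
bound. At infinity $t\to-\eta$ and $H\to0$, so $\eta\ge0$.
\end{proof}

\subsection{The density}

\begin{proposition}\label{prop:density}
On $\Omega$ one has $T(p)\le54H^2+3240\,\alpha^{-2}H^4$.
\end{proposition}
\begin{proof}
Let $W=\varepsilon+54H^2+3240\,\alpha^{-2}H^4$ with $\varepsilon>0$. By
\eqref{eq:H}, $|\nabla W|\le4HW$ and $\Delta W\le12H^2W$. The positive
function $T(p)/W$ tends to zero at the nuclei and at infinity, so it
attains its maximum $\mu$ at a point of $\Omega$. There $T(p)-\mu W$ has
the maximum value zero. At this point, using $T''\ge0$,
\[
 T'\,|\nabla p|=\mu|\nabla W|\le4HT,\qquad
 T'\,\Delta p\le\Delta\bigl(T(p)\bigr)\le\mu\Delta W\le12H^2T.
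\]
Convexity also gives $T\le pT'$, so $|\nabla p|\le4Hp$ and
$\Delta p\le12H^2p$. By \eqref{eq:euler} and \eqref{eq:f2},
\[
 T-t=\frac34\,\frac{f^2\Delta p+ff'|\nabla p|^2}{p^2}
 \le\Bigl(9\,\frac{f^2}p+6\,(f^2)'\Bigr)H^2\le\frac{63}2H^2.
\]
Proposition~\ref{prop:potential} now gives $T<W$ at the maximum point.
Thus $\mu<1$, and we let $\varepsilon\downarrow0$.
\end{proof}

\section{Quartic coercivity of the total energy}\label{sec:coer}

The bound on the nuclear charges enters through the following estimate.
Put $\zeta=\alpha z$, so that $\zeta^2=1/(137\alpha)\ge9$.

\begin{proposition}[Quartic coercivity]\label{prop:coer}
Under \eqref{eq:normal}, every admissible $p$ satisfies
\begin{equation}\label{eq:coer}
 12\pi^2\,\E[p]\ge\int p^4-\bigl(4+\sinh(2\zeta^2)\bigr)\int p^3.
\end{equation}
\end{proposition}
\begin{proof}
For fixed $p$ the energy is affine in each $Z_k$, so its minimum over
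$[0,z]^K$ is attained at a vertex. After discarding uncharged nuclei we
may assume that all charges equal $z$. From $T\ge p-1$ we get
$\tau\ge2p^4-\frac83p^3$, which proves \eqref{eq:coer} if no nucleus is
left. Otherwise let $d_1(x)\le d_2(x)$ be the two smallest of the numbers
$r_k(x)$; they are $1$-Lipschitz functions of $x$. For a single nucleus,
read $1/d_2=0$.

\smallskip\noindent\textit{The electrostatic inequality.}\quad
We claim that
\begin{equation}\label{eq:electro}
 \D[\rho]-\int V\rho+U\ge-z\int\frac\rho{d_1}
 +\frac{z^2}{8\pi}\int\frac1{d_2^4}.
\end{equation}
Let $\varepsilon>0$ be less than half of every internuclear distance, so
that $d_2>\varepsilon$ everywhere. Let $\nu$ consist of a uniform charge
$z$ on each sphere $\{r_k=\varepsilon\}$, let $\Phi$ be the potential of
$\nu-\rho$, and put $\chi=z/\max\{d_1,\varepsilon\}$. Expanding
$\int|\nabla(\Phi-\chi)|^2\ge0$ gives
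\[
 \D[\nu-\rho]\ge\int\chi\dd\nu-\int\chi\rho
 -\frac1{8\pi}\int|\nabla\chi|^2.
\]
By Newton's theorem the left side equals
$Kz^2/(2\varepsilon)+U-\int V_\varepsilon\rho+\D[\rho]$, where
$V_\varepsilon=\sum_kz/\max\{r_k,\varepsilon\}$. On the right,
$\int\chi\dd\nu=Kz^2/\varepsilon$, $\chi\le z/d_1$, and
\[
 \int|\nabla\chi|^2=z^2\int_{\{d_1>\varepsilon\}}\frac1{d_1^4}
 \le z^2\int\Bigl(\sum_k\frac{\mathbf1_{\{r_k>\varepsilon\}}}{r_k^4}
   -\frac1{d_2^4}\Bigr)
 =\frac{4\pi Kz^2}\varepsilon-z^2\int\frac1{d_2^4}.
\]
The terms in $1/\varepsilon$ cancel, and $\varepsilon\downarrow0$ gives
\eqref{eq:electro}.

\smallskip\noindent\textit{The nearest nucleus.}\quad
The vector field
\[
 X(x)=\frac12\sum_k\Bigl(\frac1{r_k}-\frac1{d_2}\Bigr)_+(x-R_k)
\]
is locally Lipschitz off the nuclei. Only the nearest nucleus $R_k$
contributes to the sum. Hence $|X|\le1/2$ and, almost everywhere,
\[
 \operatorname{div}X=\frac1{d_1}-\frac3{2d_2}
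 +\frac{(x-R_k)\cdot\nabla d_2}{2d_2^2}\ge\frac1{d_1}-\frac2{d_2}.
\]
Both $p^3$ and $\nabla(p^3)=3j\nabla P$ are integrable and $X$ is bounded,
so integration by parts produces no boundary terms. We obtain
\begin{equation}\label{eq:nearest}
 \int\frac{p^3}{d_1}\le\frac32\int j|\nabla P|+2\int\frac{p^3}{d_2}.
\end{equation}

\smallskip\noindent\textit{Conclusion.}\quad
Insert \eqref{eq:electro}, \eqref{eq:nearest}, and the bound on $\tau$
into \eqref{eq:energy}. Since $\alpha z^2=137\zeta^4$,
\[
 12\pi^2\E[p]\ge\int\left[3p^4-4p^3
 +\Bigl(\frac92|\nabla P|^2-6\zeta j|\nabla P|\Bigr)
 +\Bigl(\frac{411\pi}2\frac{\zeta^4}{d_2^4}-\frac{8\zeta p^3}{d_2}\Bigr)
 \right].
\]
The second parenthesis is at least $-p^4$, because $8yp^3\le p^4+432y^4$
and $411\pi/2>432$. The first is at least $-2\zeta^2j^2$. By
\eqref{eq:f1} and because $p/\asinh p$ is increasing,
\[
 2\zeta^2j^2\le p^3\,\frac{2\zeta^2p}{\asinh p}
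 \le p^3\max\{p,\sinh(2\zeta^2)\}\le p^4+\sinh(2\zeta^2)\,p^3.
\]
This proves \eqref{eq:coer}.
\end{proof}

\section{A linear comparison with a harmonic correction}\label{sec:linear}

\subsection{The scalar defect}

Define
\[
 m=\sqrt{\frac{3\alpha}{2\pi}},\qquad \pc=e^{1/(12\alpha)},\qquad
 S(p)=m\Bigl(F+\frac23pf\Bigr)-T.
\]
By \eqref{eq:normal}, $m^2<\frac{12}{25}\alpha<50^{-2}$. Since $f$ is
increasing, $F\le pf$, and therefore
\begin{equation}\label{eq:Scrude}
 S\le\frac53mpf-T.
\end{equation}

\begin{lemma}\label{lem:defect}
If $0<p\le\pc$ and $S(p)>0$, then $S^2\le\frac38\alpha^2T$ and
$S^4\le\frac19\alpha^6T$.
\end{lemma}
\begin{proof}
For $2\le p\le\pc$ we have $f^2\le1+2\log(3p)\le4+1/(6\alpha)$. Hence
$m^2f^2<2\alpha+\frac2{25}<\frac9{100}$ and $\frac53mpf<p/2\le T$. For
$1/25\le p\le2$, the bound $f\le\frac32\sqrt p$ gives
$\frac53mpf\le p^{3/2}/20\le p^2/4\le T$. By \eqref{eq:Scrude}, the
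hypothesis $S>0$ thus forces $p<1/25$.

By \eqref{eq:f1}, $F+\frac23pf\le\frac43(1+2p^2)^{1/2}p^{3/2}$. Also
$p^2\le2T(1+p^2/4)$. For $p<1/25$ these give
\[
 (S+T)^4\le\frac{512}{9\pi^2}(1+2p^2)^2\Bigl(1+\frac{p^2}4\Bigr)^3
 \alpha^2T^3\le5.8\cdot1.01\,\alpha^2T^3\le6\alpha^2T^3.
\]
With $y=T^{1/4}$ and $\kappa=(6\alpha^2)^{1/4}$, this says
$S\le y^3(\kappa-y)$. The claims follow from $y(\kappa-y)\le\kappa^2/4$
and $y^2(\kappa-y)\le4\kappa^3/27$, since $6^3(4/27)^4<1/9$.
\end{proof}

\subsection{The global comparison}

\begin{proposition}[Linear comparison]\label{prop:linear}
Let $p\ne0$ be an electronic minimizer, and put
$\Psi=(\rho\mathbf1_{\{p>\pc\}})*|\cdot|^{-1}$. Then
\begin{equation}\label{eq:linear}
 \boxed{\displaystyle
 mP\le\alpha\Bigl(\varphi+\sqrt{32}\,H+\frac52\Psi\Bigr)
 \quad\text{on }\Omega.}
\end{equation}
\end{proposition}
\begin{proof}
We first show that on $\Omega$
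\begin{equation}\label{eq:SH}
 S(p)\le\sqrt{32}\,\alpha H+\frac53mpf\,\mathbf1_{\{p>\pc\}}.
\end{equation}
Where $p>\pc$ this follows from \eqref{eq:Scrude}. If it failed at a point
with $p\le\pc$, Proposition~\ref{prop:density} and Lemma~\ref{lem:defect}
would give the contradiction
\[
 0<T\le\frac{54}{32}\,\frac{S^2}{\alpha^2}
 +\frac{3240}{32^2}\,\frac{S^4}{\alpha^6}
 \le\Bigl(\frac{81}{128}+\frac{45}{128}\Bigr)T<T.
\]

Let $u$ be the left side of \eqref{eq:linear} minus the right side. It is
continuous on $\Omega$, tends to $-\infty$ at the nuclei, and tends to
zero at infinity. The choice of $m$ gives
$4\pi\alpha\rho=\frac43mj\cdot\frac23mpf$. Hence, by \eqref{eq:euler},
\[
 \Delta u=\frac43mj\Bigl[T-t-\frac23mpf
 +\frac53mpf\,\mathbf1_{\{p>\pc\}}\Bigr]
\]
in distributions on $\Omega$. Since $\eta\ge0$ and $\Psi\ge0$, on the open
set $\{u>0\}$ we have $-t\ge-\alpha\varphi>\sqrt{32}\,\alpha H-mF$. By
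\eqref{eq:SH} the bracket is nonnegative there. Thus $u$ is subharmonic
wherever it is positive, and the maximum principle gives $u\le0$.
\end{proof}

\section{The excess-charge estimate}\label{sec:charge}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume \eqref{eq:normal} and $Q>0$, so that $p\ne0$. Write
$N_{\rm high}=\int_{\{p>\pc\}}\rho$. By \eqref{eq:linear}, the function
$\varphi+\sqrt{32}\,H+\frac52\Psi$ is nonnegative. It is the Coulomb
potential of a finite signed measure $\sigma$ of total mass
$-Q+\sqrt{32}\,K+\frac52N_{\rm high}$. By Newton's theorem, $R$ times its
mean over the sphere $|x|=R$ equals $\int\min\{1,R/|y|\}\dd\sigma(y)$,
which tends to the total mass as $R\to\infty$. Therefore
\begin{equation}\label{eq:raw}
 Q\le\sqrt{32}\,K+\frac52N_{\rm high}.
\end{equation}

Since $\E[p]\le0$ and
$4+\sinh(2\zeta^2)\le e^{2\zeta^2}\le e^{1/(60\alpha)}$,
Proposition~\ref{prop:coer} gives
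\[
 N_{\rm high}\le\frac1{3\pi^2\pc}\int p^4
 \le e^{-1/(15\alpha)}N\le\alpha^3N.
\]
The last step is the inequality $y\ge45\log y$ for $y=1/\alpha\ge1233$.
By \eqref{eq:normal}, $N\le Q+\alpha^{-3/2}K$, and so
$\frac52N_{\rm high}\le(Q+K)/1000$. Substitution in \eqref{eq:raw} yields
\[
 999\,Q\le\bigl(1000\sqrt{32}+1\bigr)K<5661\,K=999\cdot\frac{17}3K.
\]
Undoing the scaling of Section~\ref{sec:var} restores the factor
$\lambda^{3/2}$ in \eqref{eq:main}.
\end{proof}

\end{document}
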